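# Quadratic self-twists on GSp(4): a short proof of Chan's theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** P.-S. Chan lifted the automorphic representations of two twisted endoscopic groups to $\mathrm{GSp}_4$. He showed that the lifts account for the discrete representations that are invariant under a quadratic twist. We give a short unconditional proof, with no restriction on local components. It uses no trace formula, fundamental lemma or multiplicity one theorem for $\mathrm{GSp}_4$, and no case of Arthur's classification.

## 1. Introduction

Let $F$ be a number field and $\varepsilon$ a nontrivial quadratic Hecke character. Let $E/F$ be the corresponding extension, with Galois group $\{1,\sigma\}$. Let $G=\mathrm{GSp}_4$, which Chan calls $\mathrm{GSp}(2)$. We twist representations of $G$ through the similitude character. The elliptic $\varepsilon$-endoscopic groups of $G$ are
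$$H_1=\{(g,x)\in \mathrm{GL}_2\times R_{E/F}\mathbb G_m:\det g=Nx\},\qquad H_2=(R_{E/F}\mathrm{GL}_2\times\mathbb G_m)/R_{E/F}\mathbb G_m .$$
The main theorem of Chan's memoir [Ch, §§1.4.2, 4.6] establishes the lifting from $H_1$ and $H_2$ to $G$ in terms of Satake parameters. It determines the fibres and classifies the $\varepsilon$-invariant discrete spectrum.

**Previous results.** Chan compares the $\varepsilon$-twisted trace formula of $G$ with the trace formulas of $H_1$ and $H_2$. He assumes [Ch, §1.5]:

- multiplicity one for $G$;
- the classification announced by Arthur [Ar1];
- transfer of orbital integrals.

His classification covers only representations with two elliptic local components.

The shortest route I know in the later literature is to read the result off from the endoscopic classification. That classification is due to Arthur [Ar2] for $\mathrm{Sp}_4$ and to Gee–Taïbi [GeT] for $G$. Xu [X1, X2] treats self-twists and endoscopic transfer for generic parameters of $\mathrm{GSp}_{2n}$. These works rest on the stabilized twisted trace formula, so they contain a larger comparison of the kind Chan made. Their last missing inputs are supplied by [AGIKMS] and the recent preprint [HD].

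Individual lifts have been constructed without such a comparison, for example by Roberts [Ro] and Asgari–Raghuram [AR].

**What is new.** We prove the whole global theorem, including exhaustion, without that comparison. Chan's three assumptions and his local restriction are removed.

The idea is as follows. The Satake parameters of a representation of $G$ give objects $\Psi$ on $\mathrm{GL}_4$ and $\Phi$ on $\mathrm{GL}_5$, with
$$\omega^{-1}\wedge^2\Psi=1\oplus\Phi ,$$
where $\omega$ is the central character. If $\Psi$ is $\varepsilon$-invariant, it is induced from $E$ and the left side can be computed. Locating the summand $1$ produces a representation of $H_1$ or $H_2$. Poles of $L$-functions then show which lifts are discrete.

Two results take the place of Chan's assumption of Arthur's classification. One is the classical generic theta lift from $G$ to $\mathrm{GL}_4$. The other is the bare automorphy of $\Psi$ and $\Phi$, which Cai–Friedberg–Kaplan [CFK] proved by the converse theorem. The latter is a substantial result, but it gives no information about the image of the transfer. Neither result involves $\varepsilon$, $H_1$ or $H_2$. Like Chan, we also use base change and automorphic induction for $\mathrm{GL}_n$.

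Several ideas are borrowed. Restriction to $\mathrm{Sp}_4$ is used to constrain $\wedge^2\Psi$ in [GeT], there by means of Arthur's classification. Exterior square identities like those below appear in [AR]. The use of poles to study CAP representations goes back to Piatetski-Shapiro and Soudry [So].

The local character identities of [Ch, Chapter 5] are a separate result and are not treated here.

## 2. The theorem

### Families

A *family* of degree $n$ is a collection of semisimple conjugacy classes in $\mathrm{GL}_n(\mathbb C)$, indexed by almost all finite places. Families that agree almost everywhere are identified. We identify an automorphic representation of $\mathrm{GL}_n$ with its family of Satake parameters.

Regard each conjugacy class as an unramified representation of the local Weil group. Then sums, tensor operations, duals, restriction $X\mapsto X_E$ and induction $\operatorname{Ind}$ from $E$ to $F$ are defined on families and obey the usual identities.

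A family is *isobaric* if it is a sum of cuspidal ones, called its *summands*. It is *pure* if, in addition, all its summands are unitary. We write $\nu=|\cdot|$ and
$$X\otimes X^\vee=1\oplus\operatorname{Ad}X,\qquad \pi(\chi)=\operatorname{Ind}\chi,\qquad 1_2=\nu^{1/2}\oplus\nu^{-1/2}.$$
Thus $1_2$ is the family of the trivial representation of $\mathrm{GL}_2$. For a Hecke character $\chi$ of $E$, let $\chi_F$ be its restriction to the idèles of $F$.

A semisimple class in $\hat G=\mathrm{GSp}_4(\mathbb C)$ is determined by its eigenvalues and its similitude factor. So the Satake parameters of an automorphic representation $\Pi$ of $G$ amount to a pair $(\Psi,\omega)$, which we call its *class*. Here $\Psi$ is a family of degree 4, and $\omega$ is the central character, always taken unitary. We have
$$\Psi^\vee\omega=\Psi,\qquad \det\Psi=\omega^2,\qquad \omega^{-1}\wedge^2\Psi=1\oplus\Phi, \tag{1}$$
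where $\Phi$ is obtained from the projection $\hat G\to \mathrm{SO}_5(\mathbb C)$. The class of $\Pi\otimes\varepsilon$ is $(\Psi\varepsilon,\omega)$.

### Data and their lifts

As in [Ch], automorphic packets of $H_1$ and $H_2$ are given by the following *data*.

- **Type 1:** $(\tau,\chi)_1$, where $\tau$ is isobaric of degree 2 over $F$, $\chi$ is a Hecke character of $E$, and $\det\tau$ and $\chi$ are unitary. We identify $(\tau\mu,\chi)_1$ with $(\tau,\chi\mu_E)_1$, since they have the same restriction to $H_1$. Put $\Sigma=\tau_E\chi$ and $\omega=\chi_F\det\tau$.
- **Type 2:** $(\Sigma,\omega)_2$, where $\Sigma$ is isobaric of degree 2 over $E$, $\omega$ is a unitary Hecke character of $F$, and $\det\Sigma=\omega_E$.

A datum is *discrete* if $\tau$ (in type 1) or $\Sigma$ (in type 2) is cuspidal or a twist of $1_2$. Its *conjugate* is obtained by applying $\sigma$ to $\chi$ or to $\Sigma$.

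For both types, the *lift* of the datum is the class
$$(\operatorname{Ind}\Sigma,\ \omega).$$
This is what the embeddings ${}^LH_i\to\hat G$ of [Ch, §§2.2–2.3] give. After conjugation in $\mathrm{GL}_4$, the first sends $(A,x,y)$ to $\operatorname{diag}(xA,yA)$, with similitude factor $xy\det A$. The second sends $(A,B)$ to $\operatorname{diag}(A,B)$, with similitude factor $\det A=\det B$. In both, $\sigma$ interchanges the two blocks and has similitude factor 1.

The following table is the list of [Ch, §4.6]. The characters $\theta,\chi,\mu,\zeta,\omega$ and the cuspidal representations in it are unitary.

| Row | $\Psi$ | $\omega$ | Conditions | Discrete data |
|---|---|---|---|---|
| 1a | $\tau\oplus\tau\varepsilon$ | $\det\tau$ | $\tau$ cuspidal, $\tau\ne\tau\varepsilon$ | $(\tau,1)_1$, $(\tau_E,\omega)_2$ |
| 1b | $\pi(\theta\chi)\oplus\pi(\theta\chi^\sigma)$ | $\varepsilon\theta_F\chi_F$ | none of $\theta,\chi,\theta\chi,\theta\chi^\sigma$ is $\sigma$-invariant | $(\pi(\theta),\chi)_1$, $(\pi(\chi),\theta)_1$ |
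| 2 | $\mu1_2\oplus\mu\varepsilon1_2$ | $\mu^2$ | none | $(\mu1_2,1)_1$, $(\mu_E1_2,\omega)_2$ |
| 3a | $\operatorname{Ind}(\tau_E\chi)$ | $\chi_F\det\tau$ | $\tau_E\chi$ cuspidal, not $\sigma$-invariant | $(\tau,\chi)_1$ |
| 3b | $\operatorname{Ind}\Sigma$ | $\omega$ | $\Sigma\neq\Sigma^\sigma$ cuspidal, $\det\Sigma=\omega_E$ | $(\Sigma,\omega)_2$ |
| 4a | $\pi(\chi)\otimes1_2$ | $\chi_F$ | $\chi\ne\chi^\sigma$ | $(1_2,\chi)_1$ |
| 4b | $\pi(\chi)\otimes1_2$ | $\zeta\chi_F$ | $\chi^\sigma/\chi=\zeta_E\ne1$ | $(\chi1_2,\omega)_2$ |

**Theorem.**

**(a) Lifting.** *The lift of every datum is the class of an automorphic representation $\Pi$ with $\Pi\cong\Pi\otimes\varepsilon$. It can be chosen cuspidal and globally generic in rows 1 and 3, and residual in rows 2 and 4. Outside the table it is a constituent of a properly induced representation, which can be taken unitarily induced if the datum is discrete or $\Sigma$ is pure.*

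**(b) Exhaustion.** *Let $\Pi$ occur in the discrete spectrum of $G$, with $\Pi_v\cong\Pi_v\otimes\varepsilon_v$ for almost all $v$. Then the class of $\Pi$ is in the table. Moreover, every automorphic representation whose class is in row 1 or 3 is cuspidal.*

**(c) Fibres.** *Two discrete data have the same lift if and only if, up to conjugation, they are equal or form one of the pairs*
$$\{(\tau,1)_1,\ (\tau_E,\det\tau)_2\},\qquad\{(\pi(\theta),\chi)_1,\ (\pi(\chi),\theta)_1\}.$$
*The last column of the table lists each fibre up to conjugation, without repetition.*

In Arthur's terminology, rows 1 and 2 are the unstable types and rows 3 and 4 are the stable types. Chan takes these labels, and the multiplicity formulas behind them, from [Ar1]. With the same labels, (c) says that a class in the table is stable exactly when its fibre is a single $\sigma$-orbit.

## 3. Quoted results

All $L$-functions are partial, with a sufficiently large finite set of places omitted.

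**Q1. General linear groups** [JS1, JS2, GJ; Sh1, Theorem 5.1].

- The summands of an isobaric family are unique.
- If $X$ is pure, then $L(s,X)$ is finite and nonzero for real $s>1$. Its order of pole at $s=1$ is exactly the multiplicity of the summand $1$.
- For unitary cuspidal $X,Y$, the function $L(s,X\otimes Y)$ has a pole at $s=1$ if and only if $Y=X^\vee$.
- If $\tau$ has degree 2 and is isobaric or pure, then so is $\operatorname{Ad}\tau$. For cuspidal $\tau$, the summands of degree 1 of $\operatorname{Ad}\tau$ are the characters $\gamma\ne1$ with $\tau\gamma=\tau$.
- For unitary cuspidal $\Sigma$ over $E$ and unitary $\mu$, the Asai $L$-function $L(s,\mu\operatorname{As}\Sigma)$ does not vanish at $s=1$.

**Q2. Quadratic base change** [AC, Chapter 3]. The following holds for every quadratic extension; we state it for $E/F$.

- Restriction and induction preserve isobaric families and pure families.
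- The cuspidal $X$ with $X=X\varepsilon$ are exactly the $\operatorname{Ind}Y$ with $Y\ne Y^\sigma$ cuspidal.
- The cuspidal $Y$ with $Y=Y^\sigma$ are exactly the $X_E$ with $X\ne X\varepsilon$ cuspidal.

**Q3. Weak transfer** [CFK, main theorem]. The degree 4 family of a cuspidal representation of $G=\mathrm{GSpin}_5$ is isobaric. So is the degree 5 family of a cuspidal representation of $\mathrm{Sp}_4$.

**Q4. The generic theta lift** (Jacquet, Piatetski-Shapiro and Shalika; see [GaT, Theorem 12.1]). Globally generic cuspidal representations of $G$ are determined by their classes. A pair $(\Psi,\omega)$ with $\det\Psi=\omega^2$ is such a class in each of the following cases:

- $\Psi$ is cuspidal and $L(s,\omega^{-1}\wedge^2\Psi)$ has a pole at $s=1$;
- $\Psi$ is a sum of two distinct cuspidal families of degree 2 and determinant $\omega$.

**Q5. Eisenstein series** [La1, La2; MW, Chapter IV; Ki2]. The automorphic representations are the constituents of the representations parabolically induced from cuspidal ones.

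Take a unitary cuspidal representation of a maximal Levi subgroup. Let $r(s)$ be the Gindikin–Karpelevich ratio in the constant term of its Eisenstein series. If $r(s)$ has a pole at $s=1$, then:

- the pole is simple;
- the representation is fixed by the nontrivial element $w$ of the relative Weyl group;
- the Eisenstein series has nonzero square-integrable residues at $s=1$.

The omitted places cannot cancel the pole, because a local intertwining operator does not vanish identically at any $s$. We use three cases.

| Group | Representation of the Levi subgroup | $r(s)$ | Invariance under $w$ implies |
|---|---|---|---|
| $G$ | $\eta\otimes\rho$ on the Klingen Levi | $\dfrac{L(s,\eta\operatorname{Ad}\rho)}{L(s+1,\eta\operatorname{Ad}\rho)}$ | $\rho\eta=\rho$ |
| $\mathrm{Sp}_6$ | $\eta\otimes\Pi_0$ on $\mathrm{GL}_1\times\mathrm{Sp}_4$, where $\Pi_0$ has family $\Phi$ | $\dfrac{L(s,\eta\Phi)}{L(s+1,\eta\Phi)}$ | $\eta^2=1$ |
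| $\mathrm{GSpin}_7$ | $\mu\otimes\Pi$ on $\mathrm{GL}_1\times G$ | $\dfrac{L(s,\mu\Psi^\vee)L(2s,\mu^2\omega^{-1})}{L(s+1,\mu\Psi^\vee)L(2s+1,\mu^2\omega^{-1})}$ | $\mu^2=\omega$ |

**Q6. Nontempered forms on $\mathrm{Sp}_4$.** Let $\Pi_0$ be a discrete representation of $\mathrm{Sp}_4(\mathbb A)$ with family $\Phi$.

(i) Suppose that $\Pi_0$ is cuspidal, $\eta^2=1$, and $L(s,\eta\Phi)$ has a pole at a real $s_0>1$. Then $s_0=2$, and $\Pi_0$ has a nonzero theta lift to the orthogonal group of a quadratic plane with discriminant character $\eta$. This is [KR, Theorem 7.2.5]; for arbitrary number fields see [Ya] and [JW, §2].

(ii) Suppose that $\Pi_0$ is residual. By Kim's computation [Ki1], the nonunitary summands of $\Phi$ either have total degree 4, or are $\eta\nu$ and $\eta\nu^{-1}$ with $\eta$ a nontrivial quadratic character.

## 4. Locating the summand 1

We use two facts from class field theory.

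- A character $\chi$ is $\sigma$-invariant if and only if $\chi=\mu_E$ for some $\mu$. In that case $\pi(\chi)=\mu\oplus\mu\varepsilon$.
- If $\delta_F=1$, then $\delta=\chi/\chi^\sigma$ for some unitary $\chi$. Indeed, $x\mapsto x/x^\sigma$ embeds the compact quotient $C_E/C_F$ of idèle class groups in $C_E$, and unitary characters extend.

We have $\det\pi(\chi)=\varepsilon\chi_F$ and $\operatorname{Ad}\pi(\chi)=\varepsilon\oplus\pi(\chi/\chi^\sigma)$. In degree 2 we also have
$$\wedge^2(X\otimes Y)=\det X\det Y\,(\operatorname{Ad}X\oplus\operatorname{Ad}Y).$$
Since $\operatorname{Ind}(\tau_E\chi)=\tau\otimes\pi(\chi)$, it follows that
$$\wedge^2\operatorname{Ind}(\tau_E\chi)=\chi_F\det\tau\,\bigl(1\oplus\varepsilon\operatorname{Ad}\tau\oplus\pi(\chi/\chi^\sigma)\bigr). \tag{2}$$
We also use the standard identities
$$\wedge^2\operatorname{Ind}\Sigma=\pi(\det\Sigma)\oplus\varepsilon\operatorname{As}\Sigma,\qquad(\operatorname{As}\Sigma)_E=\Sigma\otimes\Sigma^\sigma,\qquad\det\operatorname{Ind}\Sigma=(\det\Sigma)_F . \tag{3}$$

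**Lemma 1.** *Suppose that $\Psi=\operatorname{Ind}\Sigma$ is cuspidal and that (1) holds with $\Phi$ isobaric. Then $(\Psi,\omega)$ is in row 3a or 3b.*

*Proof.* The family $\Sigma$ is cuspidal and not $\sigma$-invariant. Put $\delta=\det\Sigma/\omega_E$. Then $\delta_F=\det\Psi/\omega^2=1$, and in particular $\Sigma$ is unitary. If $\delta=1$, we are in row 3b. Assume $\delta\ne1$.

We claim that $\Sigma^\sigma=\Sigma\delta^{-1}$. By (1), $\Sigma\delta^{-1}=\Sigma^\vee\omega_E$ is a summand of $\Psi_E=\Sigma\oplus\Sigma^\sigma$. So if the claim fails, then $\Sigma\delta^{-1}=\Sigma$. In that case $\delta$ is quadratic, and $\Sigma$ is induced from a character $\theta$ of the corresponding extension $L/E$. Hence
$$\Sigma\otimes\Sigma^\sigma=\operatorname{Ind}_{L/E}\bigl(\theta\,(\Sigma^\sigma)_L\bigr)$$
is pure. Restricting (1) and (3) to $E$ gives an identity of isobaric families
$$1\oplus\Phi_E=\delta\oplus\delta^\sigma\oplus(\Sigma\otimes\Sigma^\sigma)\omega_E^{-1}.$$
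The summand $1$ must lie in the last term. By Q1 this forces $\Sigma^\sigma=\Sigma^\vee\omega_E$, which proves the claim.

Write $\delta=\chi/\chi^\sigma$. The claim says that $\Sigma\chi^{-1}$ is $\sigma$-invariant. So $\Sigma=\tau_E\chi$ with $\tau$ cuspidal. Taking determinants gives $\omega_E=(\chi_F\det\tau)_E$. Hence $\omega$ is $\chi_F\det\tau$ or $\varepsilon\chi_F\det\tau$.

In the second case, (1) and (2) give
$$1\oplus\Phi=\varepsilon\oplus\operatorname{Ad}\tau\oplus\pi(\delta).$$
The right side has no summand $1$, because $\tau$ is cuspidal and $\delta\neq1$. So the first case holds, and we are in row 3a. ∎

Write $\eta\rtimes\rho$ and $\rho\rtimes\mu$ for normalized induction from the Klingen and Siegel parabolic subgroups, as in [Ch]. Their classes are, respectively,
$$K(\eta,\rho)=(\rho\eta\oplus\rho,\ \eta\det\rho),\qquad\text{with }\ \Phi=\eta\oplus\eta^{-1}\oplus\operatorname{Ad}\rho,$$
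$$S(\rho,\mu)=(\mu\det\rho\oplus\mu\rho\oplus\mu,\ \mu^2\det\rho),\qquad\text{with }\ \Phi=1\oplus\rho\oplus\rho^\vee .$$
Allowing $\rho$ to be isobaric includes induction from the Borel subgroup. The relative Weyl groups act by
$$(\eta,\rho)\mapsto(\eta^{-1},\rho\eta),\qquad(\rho,\mu)\mapsto(\rho^\vee,\mu\det\rho). \tag{4}$$

**Lemma 2.** *Let $\Sigma$ be isobaric of degree 2. Suppose that $\Psi=\operatorname{Ind}\Sigma$ is not cuspidal and that $\det\Psi=\omega^2$. Then $\wedge^2\Psi$ is isobaric. If $\omega$ is one of its summands, then $(\Psi,\omega)$ is in row 1a or 1b, or is one of the following:*

- **(A)** *$K(\eta,\tau)$, with $\tau$ unitary cuspidal and $\tau\eta=\tau\varepsilon$ (so $\eta^2=1$);*
- **(B)** *$K(\eta,\pi(\chi))$, with $\eta$ and $\chi$ not necessarily unitary;*
- **(C)** *$S(\pi(\chi),\mu)$, with $\chi,\mu$ unitary and $\det\pi(\chi)=\varepsilon$.*

*If $(\Sigma,\omega)$ comes from a datum, then $\omega$ is a summand.*

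*Proof.* By Q2 there are two cases.

*Case 1: $\Sigma=\tau_E$ is cuspidal.* Then $\Psi=\tau\oplus\tau\varepsilon$, where $\tau\ne\tau\varepsilon$ is unitary cuspidal. By (2),
$$\wedge^2\Psi=\det\tau\,(1\oplus1\oplus\varepsilon\oplus\varepsilon\operatorname{Ad}\tau).$$
Put $\eta=\omega/\det\tau$. If $\eta=1$, we are in row 1a. Otherwise $\eta\varepsilon$ is trivial or a summand of $\operatorname{Ad}\tau$. Then $\tau\eta=\tau\varepsilon$, which gives (A).

*Case 2: $\Sigma=\chi_1\oplus\chi_2$.* Here
$$\wedge^2\Psi=\det\pi(\chi_1)\oplus\det\pi(\chi_2)\oplus\pi(\chi_1\chi_2)\oplus\pi(\chi_1\chi_2^\sigma).$$
If $\omega$ lies in one of the last two terms, then $\omega_E$ equals $\chi_1\chi_2$ or $\chi_1\chi_2^\sigma$. Thus $\pi(\chi_1)=\pi(\chi_2)^\vee\omega$. This gives (B), with $\chi=\chi_2$ and $\eta=\omega/\det\pi(\chi_2)$.

Otherwise one of the two determinants is $\omega$, and hence both are. Then $\chi_1$ and $\chi_2$ are unitary, and $(\chi_1/\chi_2)_F=1$. There are three possibilities.

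- If some $\chi_i$ equals $\mu_E$, then $\omega=\mu^2\varepsilon$ and we have (C).
- If $\pi(\chi_1)=\pi(\chi_2)$, we have (B) with $\eta=1$.
- Otherwise write $\chi_1/\chi_2=\chi/\chi^\sigma$ and put $\theta=\chi_1/\chi$. Then $\chi_1=\theta\chi$ and $\chi_2=\theta\chi^\sigma$. Neither $\theta$ nor $\chi$ is $\sigma$-invariant, since $\pi(\chi_1)\ne\pi(\chi_2)$. This is row 1b.

For a datum of type 1, the last assertion follows from (2). For type 2, we have $\omega\in\{\det\tau,\varepsilon\det\tau\}$ in Case 1, and $\pi(\chi_1\chi_2)=\omega\oplus\omega\varepsilon$ in Case 2. ∎

## 5. Proof of (b)

Let $\Pi$ be discrete, with class $(\Psi,\omega)$ and $\Psi\varepsilon=\Psi$. Restrict the forms in $\Pi$ to $\mathrm{Sp}_4(\mathbb A)$. Cuspidality and square-integrability are read off from constant terms [MW, I.4.11]. So the restricted space contains a discrete representation $\Pi_0$ with family $\Phi$. It is cuspidal if $\Pi$ is, and can be chosen residual otherwise.

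Both $\Psi$ and $\Phi$ are isobaric. For cuspidal $\Pi$ this is Q3. Otherwise the class has the form $K(\eta,\rho)$ or $S(\rho,\mu)$, and Q1 applies.

Twisting by $\varepsilon$ permutes the summands of $\Psi$. A fixed summand is induced from $E$, by Q2. A pair $X\oplus X\varepsilon$ equals $\operatorname{Ind}X_E$. Hence $\Psi=\operatorname{Ind}\Sigma$ with $\Sigma$ isobaric.

By Lemmas 1 and 2, the class is in row 1 or 3, or is of type (A), (B) or (C). It remains to examine these three types.

**Type (C) is impossible.** Here $\Psi$ and $\Phi$ are pure, so $\Pi$ is cuspidal by Q6(ii). Since $\mu$ is a summand of $\Psi$, the $\mathrm{GSpin}_7$ ratio in Q5 has a pole at $s=1$. Thus $\omega=\mu^2$, which contradicts $\omega=\mu^2\varepsilon$.

**Types (A) and (B) with $\eta$ unitary are impossible.** Here $\Phi=\eta\oplus\eta^{-1}\oplus\operatorname{Ad}\rho$ is pure, so $\Pi_0$ is cuspidal. Since $\eta\Phi$ has the summand $1$, the $\mathrm{Sp}_6$ ratio has a pole at $s=1$. Hence $\eta^2=1$. But then $\eta\Phi$ contains $1$ twice, so the pole is not simple. This contradicts Q5.

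**Type (B) with $\eta$ nonunitary gives rows 2 and 4.** Using (4) and renaming $\eta$, write the class as $K(\eta\nu^b,\rho\nu^{-b/2})$. Here $b>0$, $\rho=\pi(\chi)$, and $\eta,\chi$ are unitary. Thus
$$\Psi=\rho\eta\nu^{b/2}\oplus\rho\nu^{-b/2}.$$
As $\Pi$ is unitary, $\Psi$ equals its complex conjugate dual $\rho\eta\nu^{-b/2}\oplus\rho\nu^{b/2}$. Hence $\rho\eta=\rho$ and $\eta^2=1$.

We claim that $b=1$ and $\eta\ne1$. For residual $\Pi_0$ this is Q6(ii). For cuspidal $\Pi_0$, the function
$$L(s,\eta\Phi)=\zeta_F(s+b)\,\zeta_F(s-b)\,L(s,\eta\operatorname{Ad}\rho)$$
has a pole at $s=1+b$. By Q6(i), $b=1$ and $\Pi_0$ has a nonzero theta lift to a plane with character $\eta$.

This plane is not hyperbolic. For a hyperbolic plane, the theta kernel is $\sum_{x\in F^4}\varphi(g^{-1}x)$ with $\varphi$ a Schwartz function on $\mathbb A^4$. Integrate it against a cusp form. The term $x=0$ contributes zero. The other terms form one orbit, whose stabilizer contains the Klingen unipotent radical as a normal subgroup. After unfolding, they too contribute zero. So $\eta\ne1$, and the claim is proved.

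The class is therefore $(\pi(\chi)\otimes1_2,\ \zeta\chi_F)$ with $\zeta=\eta\varepsilon\ne\varepsilon$. The relation $\rho\eta=\rho$ says that $\chi\zeta_E\in\{\chi,\chi^\sigma\}$. If $\zeta_E=1$, then $\zeta=1$ and we are in row 2 or 4a. Otherwise we are in row 4b.

**Cuspidality in rows 1 and 3.** A noncuspidal automorphic representation has class $S(\rho,\mu)$ or $K(\eta,\rho)$. So either $\Psi$ has a summand of degree 1, or $\Psi=\rho^\vee\omega\oplus\rho$. Neither happens in row 3, where $\Psi$ is cuspidal. Neither happens in row 1, where $\Psi$ has two distinct summands of degree 2, each satisfying $\rho^\vee\omega=\rho$. ∎

## 6. Proof of (a)

By Q2 and Lemma 2, the lift of any datum is in row 1 or 3, or is of type (A), (B) or (C). Rows 2 and 4 are special cases of (B).

### Rows 1 and 3

We apply Q4. Its hypothesis is immediate in row 1. In row 3a, (2) shows that $\omega^{-1}\wedge^2\Psi$ is pure and contains $1$, so the required pole exists. In row 3b, (3) gives
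$$L(s,\omega^{-1}\wedge^2\Psi)=\zeta_F(s)\,L(s,\varepsilon)\,L(s,\varepsilon\omega^{-1}\operatorname{As}\Sigma),$$
which has a pole at $s=1$ by Q1.

So the class belongs to a globally generic cuspidal $\Pi$. The twist $\Pi\otimes\varepsilon$ is globally generic and cuspidal, and has the same class. By Q4, $\Pi\otimes\varepsilon\cong\Pi$.

### Rows 2 and 4

Let $\eta$ and $\chi$ be unitary, and put $\rho=\pi(\chi)$. Each $\rho_v$ is tempered. So the standard module $\eta_v\nu\rtimes\rho_v\nu^{-1/2}$ has a unique irreducible quotient $J_v$. Since $\rho_v\varepsilon_v\cong\rho_v$, the standard module is $\varepsilon_v$-invariant, and hence so is $J_v$.

Thus $J(\eta,\rho)=\bigotimes_vJ_v$ is an $\varepsilon$-invariant automorphic representation of class $(\rho\otimes1_2,\ \eta\varepsilon\chi_F)$. Spaces of square-integrable automorphic forms are semisimple. So, to show that $J(\eta,\rho)$ is residual, it suffices to find a nonzero square-integrable residue map on the global standard module.

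*Row 4.* Take $\eta=\varepsilon$ in row 4a and $\eta=\varepsilon\zeta$ in row 4b. Then $\rho$ is cuspidal, $\eta\ne1$ and $\rho\eta=\rho$. So $L(s,\eta\operatorname{Ad}\rho)$ has a pole at $s=1$, and Q5 supplies the residue map.

*Row 2.* After twisting by $\mu^{-1}$, we must treat $J(\varepsilon,\pi(1))$. Write $\chi_1\times\chi_2\rtimes\chi_0$ for the principal series induced from
$$\operatorname{diag}(a,b,\lambda/b,\lambda/a)\mapsto\chi_1(a)\chi_2(b)\chi_0(\lambda).$$
The simple roots are $\alpha=a/b$ and $\beta=b^2/\lambda$. The standard module is $\varepsilon\nu\times\varepsilon\rtimes\nu^{-1/2}$. It surjects onto $I(1/2)$, where
$$I(s)=(\varepsilon\nu^s\circ\det)\rtimes\nu^{-s}\ \subset\ \varepsilon\nu^{s-1/2}\times\varepsilon\nu^{s+1/2}\rtimes\nu^{-s}.$$

The Siegel Eisenstein series of $f\in I(s)$ has Borel constant term
$$f+M_\beta f+M_\alpha M_\beta f+M_\beta M_\alpha M_\beta f .$$
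In order of application, the three rank-one operators are attached to the characters $\varepsilon\nu^{s+1/2}$, $\nu^{2s}$ and $\varepsilon\nu^{s-1/2}$. At $s=1/2$ the first and third are holomorphic, because $\varepsilon\neq1$. The second has a simple pole.

This pole survives on $I(s)$. Indeed, the unramified factor of $M_\alpha M_\beta$ is
$$\frac{L(s+\frac12,\varepsilon)\,\zeta_F(2s)}{L(s+\frac32,\varepsilon)\,\zeta_F(2s+1)},$$
which has a pole at $s=1/2$. At each omitted place, $(M_\alpha M_\beta f_v)(1)$ is a convergent integral over a Schubert cell in the Siegel flag variety. The cell is locally closed, so $f_v$ can be chosen to make the integral nonzero.

The constant term of the residue therefore has two components, lying in
$$\varepsilon\nu^{-1}\times\varepsilon\rtimes\varepsilon\nu^{1/2}\qquad\text{and}\qquad\varepsilon\nu^{-1}\times\varepsilon\rtimes\nu^{1/2}.$$
The first is nonzero for suitable $f$. The inducing characters differ, so the components cannot cancel. Both have real exponent $-\alpha-\beta/2$. By Langlands' criterion [MW, I.4.11], the residue is square-integrable.

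### The remaining lifts

In types (A), (B) and (C), let $I$ be induced from the cuspidal support of the given inducing data. Twisting by $\varepsilon$ replaces $(\eta,\rho)$ by $(\eta,\rho\varepsilon)$, and $(\rho,\mu)$ by $(\rho,\mu\varepsilon)$. In type (B) this changes nothing. In types (A) and (C) it is the Weyl action (4). So $I_v$ and $I_v\otimes\varepsilon_v$ have the same constituents.

Each $I_v$ is induced from a generic representation, and so has exactly one generic constituent [Sh2, Chapter 3]. For almost all $v$, the character $\varepsilon_v$ is unramified and $I_v$ has exactly one spherical constituent. By uniqueness, these constituents are $\varepsilon_v$-invariant.

Choose the spherical constituent at almost all places and the generic one elsewhere. Their product is an $\varepsilon$-invariant constituent of $I$, and it is automorphic by Q5. If $\Sigma$ is pure, then $I$ is unitarily induced.

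Finally, consider a discrete datum with $\Sigma$ not pure, so that $\Sigma=\chi1_2$.

- In type 1, the lift is in row 2 or 4a.
- In type 2 with $\chi\ne\chi^\sigma$, it is in row 4b, with $\zeta=\omega/\chi_F$.
- In type 2 with $\chi=\mu_E$, it is in row 2 unless $\omega=\mu^2\varepsilon$.

In the one case left, take $\Pi=J(1,\mu\pi(1))$. Let $\mathrm{St}$ be the tempered constituent of the local $\mathrm{GL}_2$ principal series $\nu^{1/2}\times\nu^{-1/2}$. The constituents of the local standard module are those of $\varepsilon\rtimes(\mu\circ\det)$ together with those of the tempered representation $\varepsilon\rtimes\mu\mathrm{St}$. Since $J_v$ is not tempered, $\Pi$ is a constituent of the unitarily induced representation $\varepsilon\rtimes(\mu\circ\det)$. ∎

## 7. Proof of (c)

Conjugate data have the same lift, and so do the members of each pair displayed in (c).

Conversely, suppose that two discrete data have the same lift. Then they have the same $\omega$, and
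$$\Sigma\oplus\Sigma^\sigma=\Sigma'\oplus\Sigma'^\sigma .$$
If $\Sigma$ is cuspidal or a twist of $1_2$, then so is $\Sigma'$, and $\Sigma'\in\{\Sigma,\Sigma^\sigma\}$.

Otherwise the first datum is $(\pi(\theta),\chi)_1$, and $\Sigma=\theta\chi\oplus\theta^\sigma\chi$. Then $\Sigma'$ is obtained by applying $\sigma$ to none, one or both summands. These four possibilities come from $(\pi(\theta),\chi)_1$, $(\pi(\chi),\theta)_1$ and their conjugates.

So we may assume that $\Sigma=\Sigma'$. If both data have type 2, they are equal. For a datum of type 1 we have
$$\chi/\chi^\sigma=\det\Sigma/\omega_E ,$$
which determines $\chi$ up to a factor $\mu_E$.

If both data have type 1, we may therefore assume that $\chi=\chi'$. Then $\tau_E=\tau'_E$, and inducing gives $\tau\oplus\tau\varepsilon=\tau'\oplus\tau'\varepsilon$. Either $\tau'$ is cuspidal, or both $\tau$ and $\tau'$ are twists of $1_2$. In each case $\tau'\in\{\tau,\tau\varepsilon\}$. Since $\varepsilon_E=1$, the data are equal.

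If the types differ, then $\chi=\chi^\sigma$, so we may take $\chi=1$. The data are then $(\tau,1)_1$ and $(\tau_E,\det\tau)_2$.

This gives the last column of the table. It remains to check that the two entries in row 1b are neither equal nor conjugate. They have $\Sigma=\theta\chi\oplus\theta^\sigma\chi$ and $\Sigma'=\theta\chi\oplus\theta\chi^\sigma$. The equality $\Sigma'=\Sigma$ would make $\theta\chi^\sigma$ invariant under $\sigma$, and $\Sigma'=\Sigma^\sigma$ would make $\theta\chi$ invariant. Both are excluded in row 1b. ∎

## References

[AC] J. Arthur, L. Clozel, *Simple algebras, base change, and the advanced theory of the trace formula*, Ann. of Math. Studies 120 (1989).

[AGIKMS] H. Atobe, W. T. Gan, A. Ichino, T. Kaletha, A. Mínguez, S. W. Shin, *Local intertwining relations and co-tempered A-packets of classical groups*, arXiv:2410.13504.

[AR] M. Asgari, A. Raghuram, *A cuspidality criterion for the exterior square transfer of cusp forms on GL(4)*, arXiv:0712.4315.

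[Ar1] J. Arthur, *Automorphic representations of GSp(4)*, in Contributions to Automorphic Forms, Geometry, and Number Theory (2004), 65–81.

[Ar2] J. Arthur, *The endoscopic classification of representations*, AMS Colloq. Publ. 61 (2013).

[CFK] Y. Cai, S. Friedberg, E. Kaplan, *Doubling constructions: global functoriality for non-generic cuspidal representations*, Invent. Math. 238 (2024); arXiv:1802.02637.

[Ch] P.-S. Chan, *Invariant representations of GSp(2) under tensor product with a quadratic character*, Mem. AMS 204 (2010). Section numbers refer to arXiv:math/0612850.

[GaT] W. T. Gan, S. Takeda, *The local Langlands conjecture for GSp(4)*, Ann. of Math. 173 (2011).

[GeT] T. Gee, O. Taïbi, *Arthur's multiplicity formula for GSp₄ and restriction to Sp₄*, J. Éc. polytech. Math. 6 (2019).

[GJ] S. Gelbart, H. Jacquet, *A relation between automorphic representations of GL(2) and GL(3)*, Ann. Sci. ÉNS 11 (1978).

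[HD] C. Halleck-Dubé, *The weighted fundamental lemma for non-split groups*, arXiv:2611.26750.

[JS1] H. Jacquet, J. Shalika, *A non-vanishing theorem for zeta functions of GLₙ*, Invent. Math. 38 (1976).

[JS2] H. Jacquet, J. Shalika, *On Euler products and the classification of automorphic representations I, II*, Amer. J. Math. 103 (1981).

[JW] D. Jiang, C. Wu, *Periods and (χ,b)-factors of cuspidal automorphic forms of symplectic groups*, arXiv:1507.03297.

[Ki1] H. Kim, *The residual spectrum of Sp₄*, Compositio Math. 99 (1995), 129–151.

[Ki2] H. Kim, *Langlands–Shahidi method and poles of automorphic L-functions: application to exterior square L-functions*, Canad. J. Math. 51 (1999).

[KR] S. Kudla, S. Rallis, *A regularized Siegel–Weil formula: the first term identity*, Ann. of Math. 140 (1994).

[La1] R. Langlands, *Euler products*, Yale University Press (1971).

[La2] R. Langlands, *On the notion of an automorphic representation*, Proc. Sympos. Pure Math. 33, Part 1 (1979).

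[MW] C. Mœglin, J.-L. Waldspurger, *Spectral decomposition and Eisenstein series*, Cambridge Tracts in Math. 113 (1995).

[Ro] B. Roberts, *Global L-packets for GSp(2) and theta lifts*, Doc. Math. 6 (2001).

[Sh1] F. Shahidi, *On certain L-functions*, Amer. J. Math. 103 (1981).

[Sh2] F. Shahidi, *Eisenstein series and automorphic L-functions*, AMS Colloq. Publ. 58 (2010).

[So] D. Soudry, *The CAP representations of GSp(4,𝔸)*, J. Reine Angew. Math. 383 (1988).

[X1] B. Xu, *L-packets of quasisplit GSp(2n) and GO(2n)*, Math. Ann. 370 (2018).

[X2] B. Xu, *Global L-packets of quasisplit GSp(2n) and GO(2n)*, arXiv:2103.15300.

[Ya] S. Yamana, *L-functions and theta correspondences*, Invent. Math. 196 (2014).
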